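\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\def\cc{\curvearrowright}
\def\CInd{\textnormal{CInd}}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\Inf{\operatorname{Inf}}
\def\reg{\textnormal{reg}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}

\begin{document}
\title{A negative answer to Kechris's co-induction question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kechris asked whether every measure-preserving action $a$ of a countable group $G$ is weakly contained in $\CInd_H^G(a|H)$ when $H$ is co-amenable in $G$. The answer is no. If $G$ contains a non-abelian free group, then a single free mixing action is a counterexample for every subgroup $H$, unless each finite subset of $G$ is conjugate into $H$, in which case there is no counterexample. If $G$ is any finitely generated group and $H$ is proper and normal, the answer is positive exactly when $G$ is amenable. On the other hand, for every co-amenable $H$ the containment holds after multiplying by the Bernoulli shift over $G/H$. This removes normality from a theorem of Bowen and Tucker-Drob. We also show that every non-amenable group has a strongly ergodic action which is not weakly contained in its Bernoulli shift.
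\end{abstract}

\noindent
{\bf Keywords}: co-induction, weak containment, co-amenable subgroup, expander code, MD\\
{\bf MSC}: 37A15, 37A20, 43A07

\section{Introduction}\label{sec:intro}

All free measure-preserving actions of an infinite amenable group look alike at finite resolution. This is a consequence of the Ornstein--Weiss form of the Rohlin Lemma \cite{OW80}. When a group $G$ is only amenable relative to a subgroup $H$, one might expect that an action of $G$ can still be recovered, at finite resolution, from its restriction to $H$. We investigate how much of this expectation is correct.

Throughout, groups are countable, and an \emph{action} on a standard probability space is understood to preserve the measure. Given $G\cc^a(X,\mu)$ and a function $\phi$ on $X$, put $g\phi=\phi\circ g^{-1}$. An \emph{observable} is a measurable map to a finite set. Observables $\phi_n$ of an action $b$ \emph{simulate} an observable $\phi$ of $a$, with the same target, if for each finite $F\subset G$ the law of $(g\phi_n)_{g\in F}$ converges to the law of $(g\phi)_{g\in F}$. Following Kechris \cite{Ke10}, we say that $a$ is \emph{weakly contained} in $b$, and write $a\prec b$, if every observable of $a$ can be simulated in $b$. An action is \emph{universal} if it weakly contains all actions of $G$. Every group has a universal action \cite[Theorem 10.7]{Ke10}.

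Let $H<G$ and $H\cc^c(X,\mu)$. Consider the random function $z:G\to X$ which satisfies $z(gh)=h^{-1}z(g)$ for $h\in H$, and whose values at representatives of distinct left cosets are independent with law $\mu$. The left shift preserves the law of $z$, and this is the \emph{co-induced action} $\CInd_H^G(c)$. For restrictions there is a simpler model. If $G\cc^a(X,\mu)$ and $T$ is a countable $G$-set, let $a^T$ be the action on $(X^T,\mu^T)$ given by
$$(gx)_t=g\,x_{g^{-1}t}.$$
The substitution $x_{gH}=g\,z(g)$ identifies $\CInd_H^G(a|H)$ with $a^{G/H}$. We write $\tau_G$ for the trivial action on $[0,1]$, $s_{G,T}=(\tau_G)^T$ for the generalized Bernoulli shift, and $s_G=s_{G,G}$. The subgroup $H$ is \emph{co-amenable} if the action of $G$ on $G/H$ is amenable.

Kechris posed the following question as Problem A.4 of \cite{Ke12}.

\begin{problem}\label{prob}
Let $H$ be co-amenable in $G$. Does $a\prec\CInd_H^G(a|H)$ hold for every action $a$ of $G$ on a non-atomic space?
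\end{problem}

The main theorem of Bowen and Tucker-Drob \cite{BT13} gives this containment up to an auxiliary factor. If $H$ is normal, $G/H$ is infinite and amenable, and $b$ is a free action of $G/H$, with associated $G$-action $b_G$, then
\begin{equation}\label{eq:BT}
a\prec\CInd_H^G(a|H)\times b_G\quad\text{for every action $a$ of $G$.}
\end{equation}
For such $H$ they deduce a positive answer when $a$ is universal, or ergodic but not strongly ergodic. For all co-amenable $H$ they obtain a positive answer when $a$ is Gaussian. The survey of Burton and Kechris \cite[\S3.5]{BK20} records these cases and lists the problem as open. We know of no later progress on it.

Our first result removes the normality assumption, and shows that co-amenability is exactly the right hypothesis.

\begin{thm}\label{thm:pos}
For any subgroup $H<G$ the following are equivalent.
\begin{enumerate}
\item $H$ is co-amenable in $G$.
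\item $a\prec\CInd_H^G(a|H)\times s_{G,G/H}$ for every action $a$ of $G$.
\item $\CInd_H^G$ takes universal actions of $H$ to universal actions of $G$.
\end{enumerate}
\end{thm}

This contains \eqref{eq:BT}, because in that setting $s_{G,G/H}\prec b_G$ by \cite{AW13}. Our main result is that the auxiliary factor cannot be removed. For groups containing the free group $F_2$ we solve Problem \ref{prob} completely.

\begin{thm}\label{thm:main}
Suppose that $G$ contains $F_2$. Then $G$ has a free mixing action $a_0$ such that, for every subgroup $H<G$, the following are equivalent.
\begin{enumerate}
\item $a_0\prec\CInd_H^G(a_0|H)$.
\item Every finite subset of $G$ lies in a conjugate of $H$.
\item $a\prec\CInd_H^G(a|H)$ for every action $a$ of $G$.
\end{enumerate}
In particular, if $G$ is also finitely generated, then $a_0\not\prec\CInd_H^G(a_0|H)$ for every proper subgroup $H$.
\end{thm}

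Thus the answer is already negative for $F_2<F_2\times\Z$, and for the commutator subgroup of $F_2$. Condition 2 can hold for a proper subgroup: an example is the stabilizer of a point of $\N$ in the product of $F_2$ with the finitary symmetric group of $\N$. The same construction identifies the actions $b$ which can be used in \eqref{eq:BT}.

\begin{thm}\label{thm:free}
Suppose that $G$ contains $F_2$, that $H\vartriangleleft G$, and that $G/H$ is amenable. An action $b$ of $G/H$ satisfies \eqref{eq:BT} if and only if it is free.
\end{thm}

For normal subgroups, a second construction dispenses with free subgroups.

\begin{thm}\label{thm:normal}
Let $H$ be a proper normal subgroup of $G$. Assume that $G/H$ is not an infinite locally finite group, as is the case whenever $G$ is finitely generated. Then $a\prec\CInd_H^G(a|H)$ holds for all actions $a$ on non-atomic spaces if and only if $G$ is amenable.
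\end{thm}

Burton and Kechris \cite[\S3.4]{BK20} ask whether there is a non-amenable group all of whose strongly ergodic actions are weakly equivalent to $s_G$. The second construction shows that there is none.

\begin{thm}\label{thm:bern}
Every non-amenable group $G$ has a free, mixing, strongly ergodic action which is not weakly contained in $s_G$.
\end{thm}

We have not been able to prove Theorem \ref{thm:main} for all non-amenable groups. The cases which remain are described in Remark \ref{rem:open}.

The proof of Theorem \ref{thm:main} is a dictatorship test, in the spirit of \cite{Ha01}. We build an action with a $\pm1$-valued eigenfunction of an averaging operator. The eigenvalue is so large that any simulation of this function in $a^T$ is nearly a sum of functions of single coordinates. By the theorem of Friedgut, Kalai and Naor \cite{FKN02}, it then nearly depends on just one coordinate, and we arrange that this coordinate must be fixed by any given finite subset of $G$. The action is a variant of the free Ising model on a tree, whose slowly decaying correlations are a known obstruction to being a factor of a Bernoulli shift (see \cite{Ly17}).

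Theorems \ref{thm:normal} and \ref{thm:bern} use the expander codes of Tanner \cite{Ta81} and Sipser--Spielman \cite{SS96}, placed on a Cayley graph, together with an overlap gap argument of the kind introduced by Gamarnik and Sudan \cite{GS17}. Austin, Bowen and Shriver \cite{ABS23} earlier used parity check codes to build algebraic actions with very disconnected model spaces, for certain free products.

\section{Selectors and the proof of Theorem \ref{thm:pos}}\label{sec:pos}

Let $T$ be a countable $G$-set and let $G\cc^b(Y,\nu)$. A \emph{$T$-selector} for $b$ is a sequence of measurable maps $J_n:Y\to T$ such that
$$\nu(\{y:\ J_n(gy)=gJ_n(y)\})\to1\quad\text{for every }g\in G.$$
The next lemma isolates the mechanism of the proof of \eqref{eq:BT} in \cite{BT13}, where the selector comes from the Rohlin Lemma for $G/H$.

\begin{lem}\label{lem:select}
If $b$ has a $T$-selector, then $a\prec a^T\times b$ for every action $a$ of $G$.
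\end{lem}

\begin{proof}
The map $R_n(x,y)=x_{J_n(y)}$ takes $\mu^T\times\nu$ to $\mu$. Whenever $J_n(gy)=gJ_n(y)$ we have $R_n(gx,gy)=gR_n(x,y)$. So the observables $\phi\circ R_n$ simulate $\phi$.
\end{proof}

In place of the Rohlin Lemma we use minimum sampling, as in \cite{Br97}.

\begin{lem}\label{lem:min}
If $G\cc T$ is amenable, then $s_{G,T}$ has a $T$-selector.
\end{lem}

\begin{proof}
Choose finite non-empty sets $F_n\subset T$ with $|gF_n\triangle F_n|/|F_n|\to0$ for all $g$. For $y\in[0,1]^T$, let $J_n(y)$ be the almost surely unique point at which $y|F_n$ is smallest. Then $g^{-1}J_n(gy)$ is the point at which $y|g^{-1}F_n$ is smallest. The two points agree if the minimum of $y$ over $F_n\cup g^{-1}F_n$ is attained in $F_n\cap g^{-1}F_n$. This has probability $|F_n\cap g^{-1}F_n|/|F_n\cup g^{-1}F_n|$, which tends to $1$.
\end{proof}

Let $L^2_0(X)$ be the space of real square-integrable functions of mean zero. We will often use the orthogonal decomposition
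\begin{equation}\label{eq:chaos}
L^2(X^T)=\bigoplus_{\Lambda\subset T\text{ finite}}\cH_\Lambda,\qquad \cH_\Lambda=\bigotimes_{t\in\Lambda}L^2_0(X).
\end{equation}
Write $f_\Lambda$ for the component of $f$ in $\cH_\Lambda$. The action $a^T$ satisfies $g\cH_\Lambda=\cH_{g\Lambda}$. So does any co-induced action, once it is realized on $X^{G/H}$ by a choice of coset representatives. For generalized Bernoulli shifts the following lemma is due to Kechris and Tsankov \cite{KT08}.

\begin{lem}\label{lem:nec}
If $\tau_G\prec\CInd_H^G(c)$ for some action $c$ of $H$, then $H$ is co-amenable.
\end{lem}

\begin{proof}
To a unit vector $f\in L^2_0(X^{G/H})$ associate the probability measure
$$m_f(t)=\sum_{\Lambda\ni t}\|f_\Lambda\|^2/|\Lambda|$$
on $G/H$. We have $m_{gf}=g\,m_f$ and $\|m_f-m_{f'}\|_1\le\sum_\Lambda\big|\|f_\Lambda\|^2-\|f'_\Lambda\|^2\big|\le2\|f-f'\|$. The hypothesis provides asymptotically invariant unit vectors in $L^2_0$, and hence asymptotically invariant probability measures on $G/H$.
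\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Lemmas \ref{lem:select} and \ref{lem:min} show that 1 implies 2. Since $a^T\times s_{G,T}\cong(a\times\tau_G)^T$, statement 2 can be rewritten as
\begin{equation}\label{eq:stable}
a\prec\CInd_H^G((a\times\tau_G)|H)\quad\text{for every }a.
\end{equation}
Co-induction preserves weak containment \cite[Proposition A.1]{Ke12}, so \eqref{eq:stable} implies 3. Finally, 3 implies 1 by Lemma \ref{lem:nec}.
\end{proof}

\section{Consequences of Theorem \ref{thm:pos}}

\begin{cor}\label{cor:amen}
Let $H$ be co-amenable in $G$, and let $a$ be an action of $G$ on a non-atomic space. If $G$ is amenable, or if $a$ is ergodic but not strongly ergodic, then $a\prec\CInd_H^G(a|H)$.
\end{cor}

\begin{proof}
By \eqref{eq:stable} it is enough to know that $a\times\tau_G\prec a$. In the second case this is \cite[Theorem 3]{AW13}. In the first case it is also known, and we recall the argument.

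Fix an observable $\phi$ of $a$, a finite $F\subset G$, an integer $n\ge 1$ and $\epsilon>0$. The orbit relation is hyperfinite \cite{OW80,CFW81}. It therefore has a subrelation $\mathcal E$ with finite classes which contains $(x,g^{-1}x)$ for all $g\in F$, outside a set of $x$ of measure $\epsilon$. The $\mathcal E$-invariant sets form a non-atomic $\sigma$-algebra. By Lyapunov's convexity theorem there is an $\mathcal E$-invariant function $\psi:X\to\{1,\dots,n\}$ which is uniformly distributed and independent of $(g\phi)_{g\in F}$. As $F$ grows and $\epsilon\to0$, the pairs $(\phi,\psi)$ simulate the observable $(x,u)\mapsto(\phi(x),\lceil nu\rceil)$ of $a\times\tau_G$. Functions of such observables approximate every observable of $a\times\tau_G$.
\end{proof}

Call an action \emph{finite} if it factors through a finite group. A residually finite group has \emph{property MD} if its finite actions are dense, for the weak topology, among its actions on $[0,1]$ \cite{Ke12}. Permanence of MD under amenable extensions was the motivating application in \cite{BT13}, and was revisited in \cite[Appendix A]{FW26}. Theorem \ref{thm:pos} gives a version without normality, parallel to a result of Lubotzky and Shalom \cite{LS04} on unitary representations.

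\begin{cor}
Let $H$ be a co-amenable subgroup of $G$ with property MD. If every finite index subgroup of $H$ is closed in the profinite topology of $G$, then $G$ has MD.
\end{cor}

\begin{proof}
The trivial subgroup is an intersection of finite index subgroups of $H$, so $G$ is residually finite. We use \eqref{eq:stable}, property MD for $H$, and the continuity of co-induction \cite[\S10]{Ke10}. These reduce the problem to simulating each observable of $\CInd_H^G(c)$ by observables of finite actions, where $c$ is a finite action of $H$.

Let $F\subset G$ be finite. Both $H$ and $\ker c$ are closed in $G$. So there is a finite index normal subgroup $M\vartriangleleft G$ with $H\cap M\subset\ker c$ and $F^{-1}F\cap HM\subset H$. Extend $c$ to an action $c'$ of $HM$ by letting $M$ act trivially. Then $\CInd_{HM}^G(c')$ factors through $G/M$, and the law of $z|F$ is the same for this action as for $\CInd_H^G(c)$. Since $F$ is arbitrary, we are done.
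\end{proof}

\section{Estimates on product spaces}

A representation of $G$ has \emph{$\ell^p$ decay} if it has a dense subspace $\cD$ such that $g\mapsto\langle gv,v'\rangle$ lies in $\ell^p(G)$ for all $v,v'\in\cD$. Here $p<\infty$. An action has $\ell^p$ decay if its representation on $L^2_0$ does, and such an action is mixing. For example, $s_G$ has $\ell^2$ decay.

We regard a finitely supported probability measure $Q$ on $G$ as an element of the group ring, and write $\|Q\|_\reg$ for its norm in the regular representation. Estimates of the following kind are standard \cite{CHH88,Ne98,SW18}.

\begin{lem}\label{lem:norm}
In a representation with $\ell^q$ decay, $q\ge2$, we have $\|Q\|\le\|Q\|_\reg^{2/q}$.
\end{lem}

\begin{proof}
Let $v\in\cD$ be a unit vector, and put $\varphi(g)=\langle gv,v\rangle$ and $R=Q^*Q$. Let $q'$ be the exponent conjugate to $q$. Each $R^n$ is a probability measure, so the inequalities of Jensen and H\"older give
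$$\|Qv\|^{2n}\le\langle R^nv,v\rangle\le\|\varphi\|_q\|R^n\|_{q'}\le\|\varphi\|_q\|R^n\|_2^{2/q}\le\|\varphi\|_q\|Q\|_\reg^{4n/q}.$$
Take $2n$-th roots and let $n\to\infty$.
\end{proof}

\begin{lem}\label{lem:tensor}
If $a$ has $\ell^p$ decay, then so does $a^T$, for every countable $G$-set $T$. Moreover, the representation on $\bigoplus_{|\Lambda|\ge2}\cH_\Lambda$ has $\ell^{p/2}$ decay.
\end{lem}

\begin{proof}
Let $v=\bigotimes_{t\in\Lambda}v_t$ and $v'=\bigotimes_{t\in\Lambda'}v'_t$, with all factors in $\cD$. Then $\langle gv,v'\rangle$ vanishes unless $g\Lambda=\Lambda'$, in which case it equals $\prod_{t\in\Lambda}\langle gv_t,v'_{gt}\rangle$. Hence
$$|\langle gv,v'\rangle|\le\sum_\pi\prod_{t\in\Lambda}|\langle gv_t,v'_{\pi(t)}\rangle|,$$
where $\pi$ runs over the bijections $\Lambda\to\Lambda'$. Each summand is a product of $|\Lambda|$ functions in $\ell^p(G)$.
\end{proof}

The last estimate is a weak form of the Friedgut--Kalai--Naor theorem \cite{FKN02} for general product spaces. Sharper versions can be found in \cite{JOW15}; we include a short proof of the one we need.

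\begin{lem}\label{lem:fkn}
Let $f:X^T\to\{\pm1\}$ be measurable, and put $\delta=1-\sum_t\|f_{\{t\}}\|^2$. Then there is a $t\in T$ such that $f$ agrees with a $\pm1$-valued function of $x_t$ outside a set of measure $26\sqrt\delta$.
\end{lem}

\begin{proof}
Put $w_t=\|f_{\{t\}}\|^2$ and $w(A)=\sum_{t\in A}w_t$. Given a partition $T=A\sqcup B$, let $U$ and $V$ be the conditional expectations of $f$ given $x|A$ and $x|B$. They are independent and bounded by $1$. By \eqref{eq:chaos}, $\|f-U-V\|_2^2\le\delta$, and therefore $\|(U+V)^2-1\|_1\le3\sqrt\delta$. Take independent copies $U',V'$. The identity
$$2(U-U')(V-V')=(U+V)^2-(U'+V)^2-(U+V')^2+(U'+V')^2$$
gives $\E|U-U'|\cdot\E|V-V'|\le6\sqrt\delta$. Also
$$\E|U-U'|\ge\tfrac12\E|U-U'|^2=\Var U\ge w(A),$$
and similarly for $V$. Thus $w(A)w(B)\le6\sqrt\delta$.

Averaging over a partition chosen by independent fair coins, we obtain $(1-\delta)^2-\sum_tw_t^2\le24\sqrt\delta$. For $t$ maximizing $w_t$ it follows that $w_t\ge1-26\sqrt\delta$. So $\|f-\E[f\mid x_t]\|_2^2\le26\sqrt\delta$, and the sign of $\E[f\mid x_t]$, with $0$ counted as positive, is the required function.
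\end{proof}

\section{A spin system and the proofs of Theorems \ref{thm:main} and \ref{thm:free}}

Put $r=2^{11}$. In this section $L<G$ is a subgroup freely generated by $\sigma_1,\dots,\sigma_r$. We prove a converse to Lemma \ref{lem:select}.

\begin{thm}\label{thm:dict}
There is a free mixing action $a_0$ of $G$ with the following property. Let $T$ be a countable $G$-set, and let $b$ be an action of $G$ in which $L$ acts trivially. If $a_0\prec a_0^T\times b$, then $b$ has a $T$-selector.
\end{thm}

To construct $a_0$, attach three labels to each site $h\in G$, all chosen independently:
\begin{itemize}
\item $u_h$ is $0$ with probability $1/4$, and is otherwise uniform in $\{1,\dots,r\}$;
\item $v_h$ is uniform in $\{1,\dots,r\}$;
\item $\gamma_h\in G$ has a fixed distribution of full support.
\end{itemize}
Define $\omega_h=u_h$ if $u_h\ne0$, and $\omega_h=v_{h\gamma_h}$ if $u_h=0$. The labels $u_h$ will provide decay of correlations. The other labels make any two of the variables $\omega_h$ dependent.

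Draw an edge with tail $h$ and head $h\sigma_i$, for all $h$ and $i$. This graph is a forest whose components are the cosets $hL$. Given the labels, we choose spins $\xi_h\in\{\pm1\}$ subject to
\begin{equation}\label{eq:spin}
\xi_{h\sigma_i}=\begin{cases}-\xi_h&\text{if }i=\omega_h,\\ \phantom{-}\xi_h&\text{otherwise.}\end{cases}
\end{equation}
There are two solutions on each coset. We pick one of them uniformly, independently for different cosets. Let $\mu$ be the joint law of labels and spins, and let $G\cc^{a_0}(X,\mu)$ be the left shift. This action is free because it factors onto a Bernoulli shift. Writing $\xi=\xi_e$, we have $g\xi=\xi_g$. Set
$$Q=\frac1r\sum_{i=1}^r\sigma_i,\qquad\lambda=1-\frac2r,\qquad p=\frac23\,r\log(2r),\qquad\eta=\xi\cdot\sigma_1\xi.$$

\begin{lem}\label{lem:spin}
The action $a_0$ has the following properties.
\begin{enumerate}
\item $\E\xi=0$, $Q\xi=\lambda\xi$ and $\Cov(\xi,\sigma_1\xi)=\lambda$.
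\item $\Cov(\eta,g\eta)>0$ for every $g\in G$.
\item $a_0$ has $\ell^p$ decay.
\end{enumerate}
\end{lem}

\begin{proof}
Statement 1 follows from \eqref{eq:spin}, since $\omega_e$ is uniform.

For 2, note that $g\eta=-1$ exactly when $\omega_g=1$. The case $g=e$ is clear, so let $g\ne e$. Condition on $\gamma_e$, on $\gamma_g$, and on which of $u_e,u_g$ vanish. Then $\omega_e$ and $\omega_g$ are still uniform. They are equal if $u_e=u_g=0$ and $\gamma_e=g\gamma_g$, and they are independent otherwise. The first alternative has positive probability, which proves 2.

For 3, consider functions $f\xi_A$ of the following form. The set $A\subset G$ is finite and meets each coset $hL$ at most once, and $\xi_A=\prod_{h\in A}\xi_h$. The function $f$ is bounded and depends on the labels at finitely many sites, and $\E f=0$ if $A=\emptyset$. These functions span a dense subspace of $L^2_0(X)$. Take two of them and put
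$$\varphi(g)=\E\big[(gf)\,f'\,\xi_{gA}\,\xi_{A'}\big].$$
If $A=A'=\emptyset$, then $\varphi$ has finite support. In general $\varphi(g)=0$ unless $gAL=A'L$, as one sees by reversing the spins on one coset.

So we may fix $h\in A$ and assume that $gAL=A'L$. Then $gh=h'\kappa$ for a unique $h'\in A'$ and $\kappa\in L$, and the pair $(h',\kappa)$ determines $g$. The product $\xi_{gA}\xi_{A'}$ splits into one factor for each coset in $A'L$. By \eqref{eq:spin}, the factor belonging to a coset is a function of the variables $\omega_k$ on that coset. The factor belonging to $h'L$ is
$$\xi_{h'}\xi_{h'\kappa}=\prod_k\epsilon_k.$$
Here $k$ runs over the tails of the edges on the path from $h'$ to $h'\kappa$, and $\epsilon_k$ is $-1$ if the edge from $k$ to $k\sigma_{\omega_k}$ lies on the path, and $1$ otherwise. Each such $k$ is the tail of $m_k\in\{1,2\}$ edges of the path, and $\sum_km_k$ is the word length $|\kappa|$.

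The function $(gf)f'$ depends on at most $n$ sites, where $n$ does not depend on $g$. Let $K$ be the set of tails $k$ which are not among these sites, and condition on all labels except $(u_k)_{k\in K}$. The signs $\epsilon_k$, $k\in K$, become independent, and every other factor in the integrand becomes constant. With $\theta=1-\frac3{2r}$, the conditional mean of $\epsilon_k$ has absolute value at most
$$\frac14+\frac34\Big(1-\frac{2m_k}r\Big)\le\theta^{m_k}.$$
It follows that $|\varphi(g)|\le\|f\|_\infty\|f'\|_\infty\,\theta^{|\kappa|-2n}$. Now $\theta^p\le1/(2r)$, while $L$ has $2r(2r-1)^{j-1}$ elements of length $j\ge1$. Hence $\varphi\in\ell^p(G)$.
\end{proof}

By \cite{AO76}, $\|Q\|_\reg=2\sqrt{r-1}/r\le2/\sqrt r$. Lemma \ref{lem:norm} therefore shows that $\|Q\|<1$ on $L^2_0(X)$. Together with Lemma \ref{lem:tensor}, it also shows that on $\bigoplus_{|\Lambda|\ge2}\cH_\Lambda$, for any $T$,
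\begin{equation}\label{eq:high}
\|Q\|\le\Big(\frac2{\sqrt r}\Big)^{4/p}=\exp\Big(-\frac3r\cdot\frac{\log(r/4)}{\log(2r)}\Big)=e^{-9/(4r)}<\lambda.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dict}]
Let $b$ act on $(Y,\nu)$, and let $f_n:X^T\times Y\to\{\pm1\}$ simulate $\xi$.

\emph{Step 1: for each $y$, we may assume that $f_n(\cdot,y)$ depends on one coordinate.}
Write
$$L^2(X^T\times Y)=\cK_0\oplus\cK_1\oplus\cK_2,$$
where the summands collect the spaces $\cH_\Lambda\otimes L^2(Y)$ with $|\Lambda|=0$, $|\Lambda|=1$ and $|\Lambda|\ge2$. Each summand is invariant. Since $L$ acts trivially on $Y$, the operator $Q$ is the identity on $\cK_0$, and by \eqref{eq:high} its norm on $\cK_2$ is less than $\lambda$. So $Q-\lambda$ is bounded below on $\cK_0\oplus\cK_2$. On the other hand,
$$\|(Q-\lambda)f_n\|\to\|(Q-\lambda)\xi\|=0.$$
Hence the distance from $f_n$ to $\cK_1$ tends to $0$.

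The square of this distance is $\int\delta_n(y)\,d\nu(y)$, where $\delta_n(y)$ is the quantity $\delta$ of Lemma \ref{lem:fkn} for $f_n(\cdot,y)$. Apply that lemma for each $y$, and let $J_n(y)$ be the first maximizer of $w_t$ in a fixed enumeration of $T$. After changing $f_n$ on sets of measure tending to $0$, we may assume that $f_n(\cdot,y)$ depends only on the coordinate $J_n(y)$. The new functions still simulate $\xi$. For $g\in G$, the function $(gf_n)(\cdot,y)$ then depends only on the coordinate
$$J_n^g(y)=gJ_n(g^{-1}y).$$
We must show that $\nu(J_n^g\ne J_n)\to0$.

\emph{Step 2: the simulation persists after conditioning on $y$.}
Let $\Psi$ be a real function of finitely many translates of $\xi$, and let $\Psi_n$ be the same function of the translates of $f_n$. Since $L$ acts trivially on $Y$, applying $Q$ does not change conditional expectations given $y$. So for every $m$,
$$\limsup_n\big\|\E[\Psi_n\mid y]-\E\Psi\big\|\le\lim_n\big\|Q^m(\Psi_n-\E\Psi)\big\|=\big\|Q^m(\Psi-\E\Psi)\big\|.$$
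The right side tends to $0$ as $m\to\infty$. Thus $\E[\Psi_n\mid y]\to\E\Psi$ in measure. In particular, conditional covariances of such functions converge in measure to the corresponding covariances in $a_0$.

\emph{Step 3: $(J_n)$ is a selector.}
If $J_n^{\sigma_1}(y)\ne J_n(y)$, then $f_n$ and $\sigma_1f_n$ are independent given $y$. But their conditional covariance tends to $\lambda>0$ in measure. Therefore $\nu(J_n^{\sigma_1}\ne J_n)\to0$.

Put $\eta_n=f_n\cdot\sigma_1f_n$ and fix $g\in G$. Outside a set of $y$ whose measure tends to $0$, the function $\eta_n(\cdot,y)$ depends only on the coordinate $J_n(y)$, and $(g\eta_n)(\cdot,y)$ depends only on the coordinate $J_n^g(y)$. Their conditional covariance tends in measure to $\Cov(\eta,g\eta)>0$. It follows in the same way that $\nu(J_n^g\ne J_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $F_2$ contains a free group of rank $r$, we can take $a_0$ from Theorem \ref{thm:dict}. The action on a single point has a $G/H$-selector exactly when every finite subset of $G$ fixes a point of $G/H$, and this is condition 2. So 1 implies 2 by Theorem \ref{thm:dict}, and 2 implies 3 by Lemma \ref{lem:select}. Clearly 3 implies 1.
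\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Suppose that $b$ is free. If $G/H$ is infinite, then \eqref{eq:BT} is \cite[Theorem 1.1]{BT13}. If $G/H$ is finite, a fundamental domain gives an equivariant map $Y\to G/H$, and Lemma \ref{lem:select} applies.

Conversely, suppose that \eqref{eq:BT} holds. As $G/H$ is amenable, $H\cap F_2$ is a non-amenable free group, so we may choose $L<H$. By Theorem \ref{thm:dict}, $b_G$ has a $G/H$-selector $(J_n)$. An element $g\notin H$ fixes no point of $G/H$. So $gy=y$ implies $J_n(gy)\ne gJ_n(y)$ for all $n$, and the fixed set of $g$ is null.
\end{proof}

\section{Expander codes and the proofs of Theorems \ref{thm:normal} and \ref{thm:bern}}

Let $N<G$ be non-amenable, and let $D\subset G$ be a finite symmetric set containing $e$. By Kesten's theorem \cite{Ks59} there are $n_1,\dots,n_m\in N$, with repetitions allowed and $m$ divisible by $4$, such that
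$$P=\frac1m\sum_{j=1}^mn_j\quad\text{satisfies}\quad\|P\|_\reg\le\frac1{16|D|}.$$
Put $k=m/4$ and $W=D\times\{1,\dots,m\}$. For $w=(d,j)\in W$ put $g_w=dn_j$. Choose a finite field $\F$ containing $2|W|$ distinct elements $\alpha_w,\beta_w$, $w\in W$. Let $V$ be the space of polynomials over $\F$ of degree less than $k$, and define
$$C=\{c\in V^G:\ c_h(\alpha_w)=c_{hg_w}(\beta_w)\text{ for all }h\in G,\ w\in W\}.$$
This is a compact group on which the left shift acts by automorphisms. Give it Haar measure, and let $G\cc^{a_1}(X,\mu)$ be the product of this action with $s_G$. The action $a_1$ is free.

\begin{lem}\label{lem:code}
The action $a_1$ has $\ell^2$ decay, and $c_e$ is uniformly distributed on a non-zero subspace of $V$.
\end{lem}

\begin{proof}
Form the multigraph on $G$ with an edge from $h$ to $hg_w$ for each pair $(h,w)$. Each edge carries one of the equations defining $C$. The edge-ends at a vertex correspond to the distinct points $\alpha_w,\beta_w$. For finite $U\subset G$, let $e(U)$ count the edges with both ends in $U$. Applying the right regular representation to $1_U$ gives
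\begin{equation}\label{eq:sparse}
e(U)\le|D|\,m\,\|P\|_\reg\,|U|\le\frac k4|U|.
\end{equation}

Call a finite set $B$ \emph{closed} if each vertex outside $B$ is joined to $B$ by at most $k/2$ edges. Every finite set $B_0$ lies in a closed set. Indeed, adjoin offending vertices one at a time. After $n$ steps, \eqref{eq:sparse} gives $nk/2\le(|B_0|+n)k/4$, so the process stops.

We claim that if $B$ is closed, then any $c\in V^B$ satisfying the equations of the edges inside $B$ extends to an element of $C$. By compactness it suffices to extend $c$ to a solution on $B\cup U$, for each finite $U$ disjoint from $B$. We use induction on $|U|$. By \eqref{eq:sparse}, some $h\in U$ carries at most $k/2$ ends of edges inside $U$, and hence at most $k$ ends of edges inside $B\cup U$. First extend $c$ to $B\cup U\setminus\{h\}$. To satisfy the remaining equations it is enough to prescribe the values of $c_h$ at no more than $k$ distinct points; for a loop we prescribe $0$ at both ends. Interpolation provides such a polynomial, and the claim follows.

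By \eqref{eq:sparse}, the set $\{e\}$ is closed and has at most $k/4$ loops. So the projection of $C$ to the coordinate $e$ is a subspace of dimension at least $3k/4$. This proves the second assertion.

Finally, let $B$ be closed. For all but finitely many $g$, the sets $B$ and $gB$ are at distance at least $3$. Then $B\cup gB$ is closed, and no edge joins $B$ to $gB$. By the claim, the projection of $C$ to $B\cup gB$ is the product of its projections to $B$ and to $gB$. So $c|B$ and $c|gB$ are independent. Hence mean-zero functions on $X$ which depend on finitely many coordinates have finitely supported matrix coefficients.
\end{proof}

Let $\phi$ be a $V$-valued observable of an action $G\cc(Z,\zeta)$. Call $z\in Z$ \emph{good} if $\phi(z)(\alpha_w)=(g_w\phi)(z)(\beta_w)$ for all $w\in W$. Call $\phi$ \emph{admissible} if the good points have measure at least $39/40$, and each value of $\phi$ has probability less than $1/2$. By Lemma \ref{lem:code}, any action which weakly contains $a_1$ has an admissible observable.

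Two distinct elements of $V$ agree at fewer than $m/4$ points. So if $z,z'$ are good and $\phi(z)\ne\phi(z')$, then for each $d\in D$,
\begin{equation}\label{eq:spread}
(dn_j\phi)(z)\ne(dn_j\phi)(z')\quad\text{for at least $3m/4$ values of $j$.}
\end{equation}
We combine this with the usual distance bound for expander codes, in the following form.

\begin{lem}\label{lem:gap}
Let $G\cc(Z,\zeta)$ have $\ell^2$ decay, and let $E\subset Z$ be measurable. Suppose that $P1_E\ge3/4$ on $E$, outside a set of measure $1/20$. Then $\zeta(E)\le1/5$ or $\zeta(E)>1/2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:norm}, $\|P\|\le1/16$ on $L^2_0(Z)$. If $\zeta(E)\le1/2$, then
$$\frac34\Big(\zeta(E)-\frac1{20}\Big)\le\langle P1_E,1_E\rangle\le\zeta(E)^2+\frac{\zeta(E)}{16}\le\frac9{16}\zeta(E),$$
which gives $\zeta(E)\le1/5$.
\end{proof}

\begin{prop}\label{prop:orbit}
Let $T$ be a countable $G$-set on which $N$ acts trivially. If $a_1\prec a_1^T$, then the group generated by $D$ has a finite orbit in $T$.
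\end{prop}

\begin{proof}
Let $\phi:X^T\to V$ be admissible. The diagonal action on $Z=X^T\times X^T$ has $\ell^2$ decay, by Lemmas \ref{lem:code} and \ref{lem:tensor}. For $A\subset T$, let $\Theta_A(x,x')\in X^T$ agree with $x'$ on $A$ and with $x$ elsewhere. The map $\Theta_A:Z\to X^T$ preserves measure, and $g\circ\Theta_A=\Theta_{gA}\circ g$. Put
$$E_A=\{\phi\circ\Theta_A\ne\phi\circ\Theta_\emptyset\},$$
and let $\Inf(A)$ be the measure of $E_A$.

The set on which $(g\phi)\circ\Theta_A$ differs from $(g\phi)\circ\Theta_\emptyset$ is $gE_{g^{-1}A}$. Since $N$ acts trivially on $T$, we have $(dn_j)^{-1}A=d^{-1}A$. Outside a set of measure $1/20$, both $\Theta_A(x,x')$ and $x$ are good. So \eqref{eq:spread} shows that for each $d\in D$,
\begin{equation}\label{eq:inf}
dP1_{E_{d^{-1}A}}\ge3/4\quad\text{on $E_A$, outside a set of measure $1/20$.}
\end{equation}
Take $d=e$ and apply Lemma \ref{lem:gap}. Every $A$ is either \emph{light}, meaning $\Inf(A)\le1/5$, or \emph{heavy}, meaning $\Inf(A)>1/2$. If $A$ is heavy and $d\in D$, then integrating \eqref{eq:inf} gives
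$$\Inf(d^{-1}A)\ge\frac34\Big(\frac12-\frac1{20}\Big)>\frac15.$$
So $d^{-1}A$ is heavy too.

For disjoint $A$ and $B$, the pair $(\Theta_A,\Theta_{A\cup B})$ has the same law as $(\Theta_\emptyset,\Theta_B)$. Hence $\Inf(A\cup B)\le\Inf(A)+\Inf(B)$. As $2/5<1/2$, a union of two disjoint light sets is light, and by induction so is any finite disjoint union of light sets.

Choose a finite $K\subset T$ such that $\phi$ agrees with a function of $x|K$ outside a set of measure $1/10$. Every set disjoint from $K$ is light. However, $T$ is heavy, because each value of $\phi$ has probability less than $1/2$. So $\{t\}$ is heavy for some $t\in K$. The set of all $t$ for which $\{t\}$ is heavy is thus non-empty, finite, and invariant under $D$.
\end{proof}

Subgroups of finite index need a separate, simpler example.

\begin{prop}\label{prop:finite}
If $G$ is non-amenable and $1<[G:H]<\infty$, then the product $a$ of $G\cc G/H$ with $s_G$ is not weakly contained in $\CInd_H^G(a|H)$.
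\end{prop}

\begin{proof}
Put $T=G/H$ and $X=T\times[0,1]^G$. The projection $X\to T$ is an equivariant observable. So if $a\prec a^T$, then $a^T$ has a $T$-selector $(J_n)$. The set
$$Z=\{x\in X^T:\ x_t\in\{t\}\times[0,1]^G\text{ for all }t\}$$
is invariant and has positive measure. The restrictions $J_n|Z$ therefore form a selector for the action on $Z$, with its normalized measure. This action is $s_G^T$, which has $\ell^2$ decay.

For fixed $t$, the sets $Z\cap J_n^{-1}(t)$ have relative measure tending to $1/|T|$. They are asymptotically invariant under the kernel of $G\cc T$. This kernel is non-amenable, so Kesten's theorem and Lemma \ref{lem:norm} give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
If $G$ is amenable, use Corollary \ref{cor:amen}. Assume that $G$ is non-amenable. If $G/H$ is non-amenable, then $\tau_G$ is a counterexample by Lemma \ref{lem:nec}. If $G/H$ is finite, use Proposition \ref{prop:finite}.

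In the remaining case $H$ is non-amenable, and some finite symmetric $D\subset G$ containing $e$ generates an infinite subgroup of $G/H$. Construct $a_1$ from this $D$ and $N=H$. By Proposition \ref{prop:orbit}, $a_1\not\prec\CInd_H^G(a_1|H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bern}]
Construct $a_1$ from $N=G$ and $D=\{e\}$. It is free and mixing. It is strongly ergodic because $\|P\|<1$ on $L^2_0(X)$. Suppose that $a_1\prec s_G$, and let $\phi:[0,1]^G\to V$ be admissible.

Let $Z=([0,1]^G)^3$, with the diagonal shift. For $u\in[0,1]$ define an equivariant measure-preserving map $\Theta_u:Z\to[0,1]^G$ by
$$\Theta_u(y,y',y'')_h=\begin{cases}y'_h&\text{if }y''_h<u,\\ y_h&\text{otherwise.}\end{cases}$$
Let $E_u=\{\phi\circ\Theta_u\ne\phi\circ\Theta_0\}$. By \eqref{eq:spread} and Lemma \ref{lem:gap}, the measure of $E_u$ never lies in $(1/5,1/2]$. It is $0$ for $u=0$, and it exceeds $1/2$ for $u=1$. But it is continuous in $u$, since $\phi$ can be approximated in measure by functions of finitely many coordinates. This is a contradiction.
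\end{proof}

\begin{remark}\label{rem:open}
It is natural to ask whether conditions 2 and 3 of Theorem \ref{thm:main} are equivalent for every non-amenable $G$. Only groups without non-abelian free subgroups remain. For these, Propositions \ref{prop:orbit} and \ref{prop:finite} give the equivalence when $H$ has finite index, and when $G\cc G/H$ has non-amenable kernel and some finitely generated subgroup of $G$ has no finite orbit. We do not settle the other co-amenable subgroups. For normal $H$, the only open case is that $G/H$ is infinite and locally finite. The codes $C$ cannot decide this case: if a subgroup of $G$ has a finite orbit $O\subset T$, then $(c^t)_{t\in T}\mapsto\sum_{t\in O}c^t$ is a factor map $C^T\to C$ for that subgroup.
\end{remark}

{\small
\begin{thebibliography}{CHH88}

\bibitem[AW13]{AW13} M. Ab\'ert and B. Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems 33 (2013), 323--333.

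\bibitem[AO76]{AO76} C. A. Akemann and P. A. Ostrand, \emph{Computing norms in group $C^*$-algebras}, Amer. J. Math. 98 (1976), 1015--1047.

\bibitem[ABS23]{ABS23} T. Austin, L. Bowen and C. Shriver, \emph{Algebraic dynamical systems from LDPC codes satisfy a strong negation of the weak Pinsker property}, preprint, 2023.

\bibitem[BT13]{BT13} L. Bowen and R. D. Tucker-Drob, \emph{On a co-induction question of Kechris}, Israel J. Math. 194 (2013), 209--224; arXiv:1105.0648.

\bibitem[Br97]{Br97} A. Z. Broder, \emph{On the resemblance and containment of documents}, Compression and Complexity of Sequences 1997, IEEE, 21--29.

\bibitem[BK20]{BK20} P. J. Burton and A. S. Kechris, \emph{Weak containment of measure-preserving group actions}, Ergodic Theory Dynam. Systems 40 (2020), 2681--2733. Section numbers refer to arXiv:1611.07921.

\bibitem[CFW81]{CFW81} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.

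\bibitem[CHH88]{CHH88} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.

\bibitem[FW26]{FW26} F. Fournier-Facio and R. Willett, \emph{The Local Lifting Property, Property FD, and stability of approximate representations}, arXiv:2603.18456.

\bibitem[FKN02]{FKN02} E. Friedgut, G. Kalai and A. Naor, \emph{Boolean functions whose Fourier transform is concentrated on the first two levels}, Adv. in Appl. Math. 29 (2002), 427--437.

\bibitem[GS17]{GS17} D. Gamarnik and M. Sudan, \emph{Limits of local algorithms over sparse random graphs}, Ann. Probab. 45 (2017), 2353--2376.

\bibitem[H\aa01]{Ha01} J. H\aa stad, \emph{Some optimal inapproximability results}, J. ACM 48 (2001), 798--859.

\bibitem[JOW15]{JOW15} J. Jendrej, K. Oleszkiewicz and J. O. Wojtaszczyk, \emph{On some extensions of the FKN theorem}, Theory Comput. 11 (2015), 445--469.

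\bibitem[Ke10]{Ke10} A. S. Kechris, \emph{Global aspects of ergodic group actions}, Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.

\bibitem[Ke12]{Ke12} A. S. Kechris, \emph{Weak containment in the space of actions of a free group}, Israel J. Math. 189 (2012), 461--507.

\bibitem[KT08]{KT08} A. S. Kechris and T. Tsankov, \emph{Amenable actions and almost invariant sets}, Proc. Amer. Math. Soc. 136 (2008), 687--697.

\bibitem[Ks59]{Ks59} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. 7 (1959), 146--156.

\bibitem[LS04]{LS04} A. Lubotzky and Y. Shalom, \emph{Finite representations in the unitary dual and Ramanujan groups}, Contemp. Math. 347 (2004), 173--189.

\bibitem[Ly17]{Ly17} R. Lyons, \emph{Factors of IID on trees}, Combin. Probab. Comput. 26 (2017), 285--300.

\bibitem[Ne98]{Ne98} A. Nevo, \emph{Spectral transfer and pointwise ergodic theorems for semi-simple Kazhdan groups}, Math. Res. Lett. 5 (1998), 305--325.

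\bibitem[OW80]{OW80} D. S. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions. I. The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) 2 (1980), 161--164.

\bibitem[SW18]{SW18} E. Samei and M. Wiersma, \emph{Exotic $C^*$-algebras of geometric groups}, arXiv:1809.07007.

\bibitem[SS96]{SS96} M. Sipser and D. A. Spielman, \emph{Expander codes}, IEEE Trans. Inform. Theory 42 (1996), 1710--1722.

\bibitem[Ta81]{Ta81} R. M. Tanner, \emph{A recursive approach to low complexity codes}, IEEE Trans. Inform. Theory 27 (1981), 533--547.

\end{thebibliography}
}

\end{document}
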